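\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dL}{\mathfrak{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}

\begin{document}

\title[Equivalent norms for weighted subcoercive operators]{Equivalent norms for weighted subcoercive operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

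\begin{abstract}
We give a short proof of the theorem of Bruno, Calzi and Peloso that the Besov and Triebel--Lizorkin spaces on a connected filtered Lie group do not depend on the weighted subcoercive operator, or on the other parameters, used to define them. The proof requires no maximal theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a Lie group, smoothness is often measured by the behaviour of a heat semigroup at small times. Such a definition involves several choices, above all that of the generator, and the first task of the theory is to show that they do not matter.

Let $G$ be a connected Lie group with a relatively invariant measure $\beta$ and a filtration of its Lie algebra. Let $\Lc$ be a weighted subcoercive operator of degree $\dL$ in the sense of ter Elst and Robinson~\cite{ER}; sub-Laplacians and positive Rockland operators are examples. Bruno, Calzi and Peloso~\cite{BCP} define the Besov space $B^{p,q}_\alpha(\beta)$ by a norm of the form
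\[
\|\ee^{-t_0\Lc}f\|_{L^p(\beta)}+\bigg(\int_0^\infty\big(t^{-\alpha/\dL}\|(t\Lc)^m\ee^{-t\Lc}f\|_{L^p(\beta)}\big)^q\,\dd\mu(t)\bigg)^{1/q},
\]
and the Triebel--Lizorkin space $F^{p,q}_\alpha(\beta)$ by exchanging the two integrations. Their basic theorem~\cite[Theorem 7.2]{BCP} says that, up to equivalence, these norms
\begin{enumerate}
\item[(I)] do not depend on $\Lc$;
\item[(II)] do not depend on $t_0$, on the integer $m>\alpha/\dL$, or on the sampling measure $\mu$, which may be continuous or discrete;
\item[(III)] do not change if $(t\Lc)^m\ee^{-t\Lc}f$ is replaced by a maximum over all the expressions $t^m|X\ee^{-s\Lc}Yf|$ with $s\asymp t$ and $\deg X+\deg Y\leq m\dL$.
\end{enumerate}
It is deduced from a one-sided estimate~\cite[Proposition 6.9]{BCP}, on which the rest of that paper is built. We give a simpler proof of both results, for the full range of parameters; they are Theorem~\ref{teo:main} and Proposition~\ref{prop:key} below. We do not revisit their applications to duality and interpolation.

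The proof in~\cite{BCP} uses a local version of the Fefferman--Stein vector-valued maximal inequality~\cite{FS}, convolution estimates for Gaussians, two Schur-type lemmas and a lemma on changing the measure $\mu$. It then runs through four successive cases. To reach $\alpha\leq0$ it inverts $\Lc+\omega I$, and this calls for a further lemma which recovers a distribution from its heat extension. The maximum in (III) needs its own argument.

Here all the cases follow from one pointwise inequality, namely~\eqref{eq:pointwise}, and a geometric series. Two observations make this possible.
\begin{itemize}
\item We dominate heat kernels by the exponential kernels $r^{-Q}\ee^{-d(x,y)/r}$. By the triangle inequality, an average against such a kernel varies slowly at all smaller scales. A telescoping sum then gives the vector-valued inequality that we need (Proposition~\ref{prop:av}), with no covering lemma, doubling condition or interpolation.
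\item For two operators $\Lc$ and $\Lc'$, which need not commute, \emph{all} the derivatives in $X\ee^{-t\Lc'}Y\ee^{-s\Lc}$ can be estimated at the larger of the two scales (Lemma~\ref{lem:two}), including those on the far left. Since $Y$ may contain any power of $\Lc$, this covers (III) and negative $\alpha$ at once.
\end{itemize}
From the theory of weighted subcoercive operators we take only the Gaussian bounds and the basic properties of the control distance~\cite{ER,Martini}, which are also the starting point of~\cite{BCP}. No result of~\cite{BCP} is used.

Let us indicate the origin of the ideas. Combining a reproducing formula of high order with almost orthogonality is the classical way to compare Littlewood--Paley norms; see Frazier and Jawerth~\cite{FJ} and, for homogeneous groups, Hu, Rottensteiner, Ruzhansky and van Velthoven~\cite{HRRV}. Taylor's formula for the heat semigroup serves as a reproducing formula in the work of Feneuil~\cite{Feneuil} and of Bruno, Peloso and Vallarino~\cite{BPV} on sub-Laplacians, and in~\cite{BCP}. Our discretization is a variant of that in~\cite[Lemma 6.7]{BCP}. The statement of Proposition~\ref{prop:av} is not new, as it follows from the maximal inequality. Its proof is modelled on martingale theory, namely on the dual form of Doob's inequality~\cite{BDG,Garsia} and on Stein's inequality for conditional expectations~\cite{Stein}. Chuah, Liu and Mei~\cite{CLM} also approach the Hardy--Littlewood inequality through its dual form. Calzi has extended the theory to $F^{\infty,q}_\alpha$~\cite{CalziInf} and, on groups of polynomial growth, to $p,q<1$~\cite{CalziPol}; these ranges are not considered here.

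Section~\ref{sec:prel} fixes the setting. Sections~\ref{sec:av} and~\ref{sec:heat} contain the two observations above. In Section~\ref{sec:BTL} we state the one-sided estimate and deduce the theorem, and in Section~\ref{sec:proof} we prove the estimate.

\section{Preliminaries}\label{sec:prel}

\subsection{Weighted subcoercive operators}
Let $\gf$ be the Lie algebra of $G$ and $U(\gf)$ the algebra of left-invariant differential operators with complex coefficients. A weighted algebraic basis is a linearly independent system $X_1,\dots,X_n$ of generators of $\gf$, with weights $w_i\geq1$. Let $\gf_\lambda$, respectively $U_\lambda$, be the span of the iterated commutators, respectively the products, of the $X_i$ of total weight at most $\lambda$. Set $\gf_{\lambda^-}=\bigcup_{\lambda'<\lambda}\gf_{\lambda'}$. The basis is reduced if the span of the $X_i$ of weight $\lambda$ meets $\gf_{\lambda^-}$ trivially for every $\lambda$.

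We fix the filtration $(\gf_\lambda)$ once and for all. It determines the finite-dimensional spaces $U_\lambda$, the degree $\deg X=\min\{\lambda\colon X\in U_\lambda\}$, and the graded Lie algebra $\gf_*=\bigoplus_\lambda\gf_\lambda/\gf_{\lambda^-}$. We denote by $G_*$ the corresponding homogeneous group and by $Q$ its homogeneous dimension.

An operator $\Lc$ of degree $\dL$ is \emph{weighted subcoercive} if, for some reduced basis generating $(\gf_\lambda)$, all the $\dL/w_i$ are even integers and $P+P^*$ is a positive Rockland operator on $G_*$. Here $P$ is the operator induced on $G_*$ by the terms of $\Lc$ of weight $\dL$. In particular $\dL\geq2$.

\begin{oss}
The basis-free definition in~\cite{BCP} asks only for the Rockland condition, and it gives the same class. Indeed, lift to $\gf$ a homogeneous basis of a graded complement of $[\gf_*,\gf_*]$. By induction on the degree, the lifts form a reduced basis which generates the filtration. In a character of $G_*$ which sends the $i$th generator to $\mathrm{i}\xi$ and the others to $0$, the operator $P+P^*$ acts as a multiple of $\xi^{\dL/w_i}$. This must be positive for all real $\xi\neq0$, so $\dL/w_i$ is an even integer.
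\end{oss}

\subsection{The measure and the control distance}
We write $\dd x$ for a left Haar measure, so that $\dd\beta=\chi\,\dd x$ for a positive character $\chi$. Adjoints and the sesquilinear pairing $\langle\,\cdot\,|\,\cdot\,\rangle$ refer to $\beta$. For $X\in\gf$, the operator $X^*+X$ is a constant. Hence taking adjoints preserves degrees, and $\Lc^*$ is weighted subcoercive whenever $\Lc$ is.

Let $d(x,y)=|x^{-1}y|_*$ be the left-invariant control distance. We need the following facts, for which see~\cite[Section 6]{ER} and~\cite[Section 2.3]{Martini}. Different reduced bases generating $(\gf_\lambda)$ give equivalent distances. The balls satisfy
\begin{equation}\label{eq:vol}
\int_{|x|_*<r}\dd x\leq Cr^Q\ee^{Cr},\qquad r>0.
\end{equation}
Finally, each $x$ is a product of at most $C(1+|x|_*)$ elements of a fixed compact set. Consequently, characters and matrix coefficients of the adjoint representation are bounded by $C\ee^{C|x|_*}$.

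\subsection{The heat semigroup}
The next theorem is due to ter Elst and Robinson~\cite{ER}; we quote it from~\cite[Theorem 2.3]{Martini}.

\begin{teo}\label{teo:ER}
Let $\Lc$ be weighted subcoercive of degree $\dL$. There are smooth functions $k_t$, $t>0$, with the following properties.
\begin{enumerate}
\item For all $X\in U(\gf)$ and $T>0$ there are $b,C>0$ such that
\[
|Xk_t(x)|\leq Ct^{-(Q+\deg X)/\dL}\,\ee^{-b(|x|_*^{\dL}/t)^{1/(\dL-1)}},\qquad x\in G,\ 0<t\leq T.
\]
\item If $\pi$ is a strongly continuous representation of $G$ on a Banach space, then the closure of $-\dd\pi(\Lc)$, defined on the smooth vectors, generates the strongly continuous semigroup $v\mapsto\int_Gk_t(y^{-1})\pi(y)v\,\dd y$.
\end{enumerate}
\end{teo}

When $\pi$ acts by right translations, the semigroup is $\ee^{-t\Lc}g(x)=\int_Gg(y)k_t(y^{-1}x)\,\dd y$.

As in~\cite{BCP}, $\Sc$ is the Fr\'echet space of smooth functions all of whose right-invariant derivatives belong to $V_c=L^1(\ee^{c|x|_*}\dd x)$ for every $c>0$, and $\Sc'$ is its dual. Left- and right-invariant vector fields are combinations of each other, with matrix coefficients of the adjoint representation as coefficients. So left-invariant derivatives define the same space. It follows that $k_t\in\Sc$, and that $U(\gf)$, inversion, multiplication by characters and translations act continuously on $\Sc$. Under translation by $x$, the seminorms grow at most exponentially in $|x|_*$. By the local Sobolev inequality, the elements of $\Sc$ decay faster than any exponential.

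We call a continuous function \emph{moderate} if it is bounded by $C\ee^{C|x|_*}$ for some $C$. Functions are regarded as elements of $\Sc'$ by means of $\beta$.

\begin{lem}\label{lem:taylor}
The semigroup $\ee^{-t\Lc}$ extends to $\Sc'$ by $\langle\ee^{-t\Lc}f|\phi\rangle=\langle f|\ee^{-t\Lc^*}\phi\rangle$, and it commutes with $\Lc$. For $f\in\Sc'$, $T>0$ and integers $M\geq1$,
\begin{equation}\label{eq:taylor}
f=\sum_{h=0}^{M-1}\frac{T^h}{h!}\Lc^h\ee^{-T\Lc}f+\frac1{(M-1)!}\int_0^Tu^M\Lc^M\ee^{-u\Lc}f\,\frac{\dd u}u
\end{equation}
weakly in $\Sc'$. If $t>0$ and $X,Y\in U(\gf)$, then $X\ee^{-t\Lc}Yf$ is a moderate function, jointly continuous in $(t,x)$, and its value at $x$ is obtained by testing $f$ against an element of $\Sc$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{teo:ER}~(2) to the right translations on each $V_c$. The elements of $\Sc$ are smooth vectors, and $\ee^{-t\Lc}$ commutes with right-invariant derivatives. Thus $\ee^{-t\Lc}$ acts continuously on $\Sc$ and commutes with $\Lc$. Moreover, $t\mapsto\ee^{-t\Lc}\phi$ is smooth from $[0,\infty)$ to $\Sc$, with derivative $-\Lc\ee^{-t\Lc}\phi$. The same holds for $\Lc^*$. For $\phi,\psi\in\Sc$ the function $s\mapsto\langle\ee^{-s\Lc}\phi|\ee^{-(t-s)\Lc^*}\psi\rangle$ has zero derivative, so the two semigroups are adjoint and the extension is consistent.

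Identity~\eqref{eq:taylor} is Taylor's formula for $u\mapsto\langle\ee^{-u\Lc}f|\phi\rangle$, centred at $T$ and evaluated at $0$. Finally, $X\ee^{-t\Lc}Yf(x)$ is the value of $Yf$ on the test function $y\mapsto\chi(y)^{-1}(Xk_t)(y^{-1}x)$. The last assertion follows, since $k_t=\ee^{-(t-s)\Lc}k_s$ for $t>s$ depends continuously on $t$ in $\Sc$.
\end{proof}

In particular, applying an operator $X\ee^{-t\Lc'}Y$ to~\eqref{eq:taylor}, with $\Lc'$ weighted subcoercive and $t>0$, gives an identity which holds at every point of $G$.

\subsection{Notation}
For $f\in\Sc'$, $\|f\|_{L^p(\beta)}$ denotes the supremum of $|\langle f|\phi\rangle|$ over the $\phi\in C_c^\infty(G)$ with $\|\phi\|_{L^{p'}(\beta)}\leq1$. By truncation one may allow $\phi\in\Sc$. Given a measure $\mu$ on $(0,\infty)$ and functions $\Phi_t$ on $G$, we let $\|\Phi_t\|_{E(\mu)}$ stand for either of
\begin{align*}
&\big\|\,\|\Phi_t\|_{L^p(\beta)}\big\|_{L^q_t(\mu)}, &&p,q\in[1,\infty] &&\text{(Besov case)},\\
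&\big\|\,\|\Phi_t(x)\|_{L^q_t(\mu)}\big\|_{L^p_x(\beta)}, &&p\in(1,\infty),\ q\in[1,\infty] &&\text{(Triebel--Lizorkin case)}.
\end{align*}
The case and the exponents are fixed throughout. For sequences $(g_j)_{j\geq1}$, with the counting measure in place of $\mu$, we write $\|(g_j)\|_E$.

We also fix a norm $|\cdot|$ on $U(\gf)$. The constants implicit in $\lesssim$ and $\asymp$ never depend on the functions, points, scales or indices involved. When these symbols occur in a hypothesis, the constants in the conclusion may depend on those in the hypothesis.

\section{Averaging operators}\label{sec:av}

For $r>0$ and measurable $g$, define
\[
A_rg(x)=r^{-Q}\int_G\ee^{-d(x,y)/r}|g(y)|\,\dd y\in[0,\infty].
\]
By~\eqref{eq:vol}, there is $r_*\in(0,1]$ such that
\begin{equation}\label{eq:mass}
r^{-Q}\int_G\ee^{-d(x,y)/(2r)}\,\dd y\lesssim\int_0^\infty s^Q\ee^{2Crs-s}\,\dd s\lesssim1,\qquad 0<r\leq r_*.
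\end{equation}
The triangle inequality has two consequences. The first is
\begin{equation}\label{eq:slow}
A_rg(y)\leq\ee^{d(x,y)/r}A_rg(x).
\end{equation}
The second is that $d(x,y)/s+d(y,z)/r\geq d(x,y)/(2s)+d(x,z)/r$ for $s\leq r/2$. Integrating in $y$, and using~\eqref{eq:mass} and the symmetry of the kernels, we get
\begin{equation}\label{eq:comp}
A_sA_rg+A_rA_sg\lesssim A_rg,\qquad 0<2s\leq r\leq r_*.
\end{equation}

\begin{prop}\label{prop:av}
There is $\delta_0\in(0,r_*/2]$ such that, if $0<\delta\leq\delta_0$ and $r_j=\delta^j$, then
\[
\|(A_{r_j}g_j)\|_E\lesssim\|(g_j)\|_E.
\]
In particular, the $A_{r_j}$ are uniformly bounded on $L^p(\beta)$.
\end{prop}

\begin{proof}
We may assume that $g_j\geq0$. Set $B_j=A_{2r_j}$. Since $\chi(x)\leq C\ee^{Cd(x,y)}\chi(y)$, for small $\delta$ we have
\[
\chi^{1/p}A_{r_j}g\lesssim B_j(\chi^{1/p}g).
\]
So it suffices to treat the operators $B_j$, with the measure $\dd x$ in place of $\beta$. We write $\|\cdot\|_a$ for the norm of $L^a(\dd x)$.

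\textsc{Step I.} The kernel of $B_j$ is symmetric, and $B_j1\lesssim1$ by~\eqref{eq:mass}. H\"older's inequality gives
\begin{equation}\label{eq:jensen}
(B_jg)^a\lesssim B_j(g^a),\qquad 1\leq a<\infty.
\end{equation}
Hence the $B_j$ are uniformly bounded on $L^a(\dd x)$ for each $a\in[1,\infty]$. This settles the Besov case.

\textsc{Step II.} We claim that, if $1\leq a<\infty$ and $(a-1)\delta\leq1/2$, then
\begin{equation}\label{eq:doob}
\Big\|\sum_jB_jg_j\Big\|_a\lesssim\Big\|\sum_jg_j\Big\|_a.
\end{equation}
For $a=1$ this follows from Step I. Let $a>1$, and suppose that $F=\sum_jg_j\in L^a(\dd x)$. Set $S_0=0$ and $S_j=\sum_{i\leq j}B_ig_i\in L^a(\dd x)$. Since $r_i\geq r_j/\delta$ for $i<j$, by~\eqref{eq:slow}
\[
S_{j-1}(y)^{a-1}\leq\ee^{(a-1)\delta\,d(x,y)/(2r_j)}S_{j-1}(x)^{a-1}\leq\ee^{d(x,y)/(4r_j)}S_{j-1}(x)^{a-1}.
\]
Therefore $B_j(S_{j-1}^{a-1})\lesssim S_{j-1}^{a-1}$, by~\eqref{eq:mass} with $r=2r_j$. Now use $(u+v)^a-u^a\lesssim u^{a-1}v+v^a$ for $u,v\geq0$, the symmetry of $B_j$, and Step I:
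\begin{align*}
\|S_n\|_a^a=\sum_{j=1}^n\int_G(S_j^a-S_{j-1}^a)\,\dd x
&\lesssim\sum_{j=1}^n\int_G\big(g_j\,B_j(S_{j-1}^{a-1})+g_j^a\big)\,\dd x\\
&\lesssim\int_G\big(FS_n^{a-1}+F^a\big)\,\dd x\leq\|F\|_a\|S_n\|_a^{a-1}+\|F\|_a^a.
\end{align*}
As $\|S_n\|_a$ is finite, it follows that $\|S_n\|_a\lesssim\|F\|_a$. Letting $n\to\infty$ proves~\eqref{eq:doob}.

\textsc{Step III.} If $1\leq q\leq p<\infty$, then~\eqref{eq:jensen} and~\eqref{eq:doob} with $a=p/q$ give
\[
\Big\|\sum_j(B_jg_j)^q\Big\|_{p/q}\lesssim\Big\|\sum_jB_j(g_j^q)\Big\|_{p/q}\lesssim\Big\|\sum_jg_j^q\Big\|_{p/q},
\]
as required. If $1<p<q\leq\infty$, then $1\leq q'<p'<\infty$. The assertion for $(p,q)$ follows from that for $(p',q')$ by duality, because the kernels are symmetric.
\end{proof}

\section{Heat kernel estimates}\label{sec:heat}

From now on $\Lc$ and $\Lc'$ are arbitrary weighted subcoercive operators, of degrees $\dL$ and $\dL'$. In this section $X,Y\in U(\gf)$ are fixed, $0<r\leq r_*$, and $g$ is moderate.

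\begin{lem}\label{lem:one}
The following hold.
\begin{enumerate}
\item If $t\asymp r^{\dL}$, then $|X\ee^{-t\Lc}g|+|\ee^{-t\Lc}Xg|\lesssim r^{-\deg X}A_rg$.
\item If $0<t\lesssim r^{\dL}$, then $A_r(\ee^{-t\Lc}g)\lesssim A_rg$. If in addition $|g|\leq A_rv$ for some function $v$, then $|X\ee^{-t\Lc}g|\lesssim t^{-\deg X/\dL}A_rv$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\dL/(\dL-1)>1$, Theorem~\ref{teo:ER} gives $|Xk_t(z)|\leq C_c\,r^{-Q-\deg X}\ee^{-c|z|_*/r}$ for every $c>0$. This bounds the first term. The operator $\ee^{-t\Lc}X$ is the adjoint of $X^*\ee^{-t\Lc^*}$. Hence its kernel with respect to $\dd y$ has modulus $|X^*\tilde k_t(x^{-1}y)|\,\chi(x^{-1}y)$, where $\tilde k_t$ is the heat kernel of $\Lc^*$. The factor $\chi(z)\leq C\ee^{C|z|_*/r}$ is absorbed by taking $c$ large.

(2) Choose $s\asymp t^{1/\dL}$ with $s\leq r/2$. Apply (1) at the scale $s$, and then~\eqref{eq:comp}.
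\end{proof}

\begin{lem}\label{lem:two}
If $s,t>0$ and $\max(s^{1/\dL},t^{1/\dL'})\asymp r$, then
\[
|X\ee^{-t\Lc'}Y\ee^{-s\Lc}g|\lesssim r^{-\deg X-\deg Y}A_rg.
\]
\end{lem}

\begin{proof}
Suppose first that $t^{1/\dL'}\geq s^{1/\dL}$. By both parts of Lemma~\ref{lem:one},
\[
|\ee^{-t\Lc'/2}Y\ee^{-s\Lc}g|\lesssim r^{-\deg Y}A_r(\ee^{-s\Lc}g)\lesssim r^{-\deg Y}A_rg.
\]
It remains to apply $X\ee^{-t\Lc'/2}$ and use Lemma~\ref{lem:one}~(2).

Suppose now that $t^{1/\dL'}<s^{1/\dL}$. Set $\tau=r^{\dL'}$ and $v_h=\Lc'^hY\ee^{-s\Lc}g$, and fix an integer $M>\deg X/\dL'$. Expand $v_0$ by~\eqref{eq:taylor} for the operator $\Lc'$, with $T=\tau$, and apply $X\ee^{-t\Lc'}$:
\[
X\ee^{-t\Lc'}v_0=\sum_{h=0}^{M-1}\frac{\tau^h}{h!}X\ee^{-(t+\tau)\Lc'}v_h+\frac1{(M-1)!}\int_0^\tau u^MX\ee^{-(t+u)\Lc'}v_M\,\frac{\dd u}u.
\]
Lemma~\ref{lem:one}~(1) gives $|v_h|\lesssim\tau^{-h}r^{-\deg Y}A_rg$ for $h\leq M$. So, by Lemma~\ref{lem:one}~(2),
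\[
|X\ee^{-(t+u)\Lc'}v_h|\lesssim u^{-\deg X/\dL'}\tau^{-h}r^{-\deg Y}A_rg,\qquad 0<u\leq\tau.
\]
The integral converges at $0$ by the choice of $M$, and every term is $\lesssim\tau^{-\deg X/\dL'}r^{-\deg Y}A_rg$, which is the required bound.
\end{proof}

\section{Besov and Triebel--Lizorkin spaces}\label{sec:BTL}

We recall the definitions of~\cite{BCP}. A positive Radon measure $\mu$ on $(0,\infty)$ is a \emph{Carleson measure} if it has bounded support and $\sup_{r>0}\mu((r,2r])<\infty$. It is a \emph{reverse Carleson measure} if there are $\eta,c\in(0,1)$ such that $\mu((\eta r,r])\geq c$ for $0<r\leq\eta$. It is a \emph{sampling measure} if it has both properties. Examples are $\sum_{j\geq0}\delta_{2^{-j}}$ and the measure $\mu_1$ given by $\dd t/t$ on $(0,1]$.

For $m\in\N=\{0,1,\dots\}$, $m'\in\R$, $\eps\in(0,1]$ and $f\in\Sc'$, set
\[
W^{(m)}_tf=(t\Lc)^m\ee^{-t\Lc}f,\qquad
W^{(m'),*}_{t,\eps}f=t^{m'}\max_{\eps t\leq s\leq t/\eps}\ \max_{\substack{\deg X+\deg Y\leq m'\dL\\|X|,|Y|\leq1}}|X\ee^{-s\Lc}Yf|.
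\]
The second expression is $0$ if $m'<0$. A prime on $W$ means that $\Lc'$ and $\dL'$ are used instead of $\Lc$ and $\dL$.

\begin{deff}
Let $\alpha\in\R$, and let $m_\alpha$ be the least element of $\N$ greater than $\alpha/\dL$. For $f\in\Sc'$ set
\[
\|f\|_\alpha=\|\ee^{-\Lc}f\|_{L^p(\beta)}+\big\|t^{-\alpha/\dL}W^{(m_\alpha)}_tf\big\|_{E(\mu_1)}.
\]
The space on which $\|\cdot\|_\alpha$ is finite is $B^{p,q}_\alpha(\beta)$ in the Besov case and $F^{p,q}_\alpha(\beta)$ in the Triebel--Lizorkin case.
\end{deff}

The following estimate is proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:key}
Suppose $\alpha\in\R$, $\lambda\geq0$, $\eps\in(0,1]$, $m\in\N$, $m'\in(\alpha/\dL',\infty)$ and $t_0,t_1\geq0$, with $t_0>0$ if $\alpha\leq0$. Let $\mu$ be a Carleson measure and $\nu$ a reverse Carleson measure. Then there is $C>0$ such that, for all $Z\in U_\lambda$ and $f\in\Sc'$,
\begin{multline*}
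\|\ee^{-t_0\Lc'}Zf\|_{L^p(\beta)}+\big\|t^{-\alpha/\dL'}W'^{(m'),*}_{t,\eps}Zf\big\|_{E(\mu)}\\
\leq C|Z|\Big(\|\ee^{-t_1\Lc}f\|_{L^p(\beta)}+\big\|t^{-(\alpha+\lambda)/\dL}W^{(m)}_tf\big\|_{E(\nu)}\Big).
\end{multline*}
\end{prop}

\begin{teo}\label{teo:main}
Suppose $\alpha\in\R$, $\eps\in(0,1]$, $m\in\N$ with $m>\alpha/\dL'$, and $t_0\geq0$, with $t_0>0$ if $\alpha\leq0$. Let $\mu$ be a sampling measure. Then, in both the Besov and the Triebel--Lizorkin case, and for all $f\in\Sc'$,
\begin{align*}
\|f\|_\alpha&\asymp\|\ee^{-t_0\Lc'}f\|_{L^p(\beta)}+\big\|t^{-\alpha/\dL'}W'^{(m)}_tf\big\|_{E(\mu)}\\
&\asymp\|\ee^{-t_0\Lc'}f\|_{L^p(\beta)}+\big\|t^{-\alpha/\dL'}W'^{(m),*}_{t,\eps}f\big\|_{E(\mu)}.
\end{align*}
\end{teo}

\begin{proof}
For integer $m$ and any weighted subcoercive operator, $|W^{(m)}_tf|\lesssim W^{(m),*}_{t,\eps}f$ by definition. So the second of the three quantities is controlled by the third. Proposition~\ref{prop:key}, with $Z=I$ and $\lambda=0$, controls the third by the first. With the roles of $\Lc$ and $\Lc'$ exchanged, it controls the first by the second.
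\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

Set $\gamma=\alpha+\lambda$, and let $\Nc$ be the quantity in parentheses in the statement, which we may assume to be finite. Since $U_\lambda$ is finite-dimensional, we may regard $Z$ as fixed. We may also assume that $t_1>0$. Indeed, $\ee^{-\Lc^*}$ is bounded on $L^{p'}(\beta)$ by the Gaussian bound, so that $\|\ee^{-\Lc}f\|_{L^p(\beta)}\lesssim\|f\|_{L^p(\beta)}$.

\smallskip
\textsc{Step I: discretization.} Fix $\delta\leq\delta_0$ with $\delta^{\dL}\leq\eta$, where $\eta$ is the constant in the reverse Carleson condition for $\nu$. Set $r_j=\delta^j$ and $J_j=(r_{j+1}^{\dL}/2,\,r_j^{\dL}/2]$ for $j\geq1$, so that $1\lesssim\nu(J_j)<\infty$. Define
\[
g_j=\frac1{\nu(J_j)}\int_{J_j}s^{-\gamma/\dL}|W^{(m)}_sf|\,\dd\nu(s),
\]
and add $|\ee^{-t_1\Lc}f|$ to $g_1$. The intervals $J_j$ are disjoint. By H\"older's inequality, preceded by Minkowski's in the Besov case,
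\begin{equation}\label{eq:g}
\|(g_j)\|_E\lesssim\Nc.
\end{equation}

Choose an integer $N\geq1$ with $\gamma+N\dL>0$. We shall use~\eqref{eq:taylor} with $M=m+N$ and $T=t_1+1$. Split $(0,T]$ into $I_1=(r_1^{\dL},T]$ and $I_j=(r_j^{\dL},r_{j-1}^{\dL}]$, $j\geq2$. These intervals have uniformly bounded measure for $\dd u/u$. If $u\in I_j$ and $s\in J_j$, then $u\asymp s\asymp u-s\asymp r_j^{\dL}$, and
\begin{equation}\label{eq:factor}
u^M\Lc^M\ee^{-u\Lc}f=u^Ms^{\gamma/\dL-m}\,\Lc^N\ee^{-(u-s)\Lc}\big(s^{-\gamma/\dL}W^{(m)}_sf\big),
\end{equation}
where $u^Ms^{\gamma/\dL-m}\asymp r_j^{\gamma+N\dL}$.

\smallskip
\textsc{Step II: the pointwise inequality.} Fix $\sigma\geq0$ and $X,Y$ with $\deg X+\deg Y\leq\sigma$. We claim that, if $k\geq1$ and $t\asymp r_k^{\dL'}$, then
\begin{equation}\label{eq:pointwise}
|X\ee^{-t\Lc'}Yf|\lesssim\sum_{j\geq1}r_j^{\gamma+N\dL}\,r_{j\wedge k}^{-\sigma-N\dL}\,A_{r_{j\wedge k}}g_j,
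\end{equation}
where $j\wedge k=\min(j,k)$.

Apply $X\ee^{-t\Lc'}Y$ to~\eqref{eq:taylor}. For $u\in I_j$, use~\eqref{eq:factor} and Lemma~\ref{lem:two}, with $r=r_{j\wedge k}$ and with $Y\Lc^N$ in place of $Y$. Then average over $s\in J_j$ with respect to $\nu$. This bounds the integrand on $I_j$, and hence the integral over $I_j$, by a constant times the $j$th term of~\eqref{eq:pointwise}. The remaining terms of~\eqref{eq:taylor} give multiples of $X\ee^{-t\Lc'}Y\Lc^h\ee^{-\Lc}(\ee^{-t_1\Lc}f)$. These are $\lesssim A_{r_1}g_1$ by the same lemma, and the claim follows.

\smallskip
\textsc{Step III: summation.} Suppose that $\sigma>\gamma$, and set $\theta=\min(\sigma-\gamma,\gamma+N\dL)>0$. Multiply~\eqref{eq:pointwise} by $r_k^{\sigma-\gamma}$. The $j$th coefficient becomes $(r_k/r_j)^{\sigma-\gamma}$ if $j\leq k$, and $(r_j/r_k)^{\gamma+N\dL}$ if $j>k$. Therefore
\begin{equation}\label{eq:H}
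r_k^{\sigma-\gamma}|X\ee^{-t\Lc'}Yf|\lesssim H_k:=\sum_{j\leq k}\delta^{\theta(k-j)}A_{r_j}g_j+A_{r_k}\Big(\sum_{j>k}\delta^{\theta(j-k)}g_j\Big).
\end{equation}
Shifting the index does not increase $\|\cdot\|_E$, and $\sum_{i\geq0}\delta^{\theta i}<\infty$. Hence Proposition~\ref{prop:av} and~\eqref{eq:g} give
\[
\|(H_k)\|_E\lesssim\Nc.
\]

We may assume that $m'\geq0$. Take $\sigma=m'\dL'+\lambda$, so that $\sigma-\gamma=m'\dL'-\alpha>0$. Cover the support of $\mu$ by $I_1'=(r_1^{\dL'},T']$, with $T'\geq1$, and by $I_k'=(r_k^{\dL'},r_{k-1}^{\dL'}]$, $k\geq2$. Then $\mu(I_k')\lesssim1$. By expansion in bases of the spaces $U_{\lambda'}$, $\lambda'\leq m'\dL'$, the maximum over $X,Y$ in the definition of $W'^{(m'),*}_{t,\eps}$ is controlled by finitely many fixed pairs. Applying~\eqref{eq:H} to each pair $(X,YZ)$, we obtain
\[
t^{-\alpha/\dL'}W'^{(m'),*}_{t,\eps}Zf\lesssim H_k,\qquad t\in I_k'.
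\]
Thus the $E(\mu)$-norm of the left-hand side is $\lesssim\|(H_k)\|_E\lesssim\Nc$.

\smallskip
\textsc{Step IV: the term $\ee^{-t_0\Lc'}Zf$.} If $t_0>0$, apply~\eqref{eq:H} with $k=1$, $X=I$, $Y=Z$ and any $\sigma>\max(\gamma,\lambda)$. It gives $\|\ee^{-t_0\Lc'}Zf\|_{L^p(\beta)}\lesssim\|H_1\|_{L^p(\beta)}\lesssim\Nc$.

If $t_0=0$, then $\alpha>0$. By~\eqref{eq:factor} and Lemma~\ref{lem:one}~(1), after averaging over $s\in J_j$,
\[
|u^MZ\Lc^M\ee^{-u\Lc}f|\lesssim r_j^{\gamma-\lambda}A_{r_j}g_j=r_j^\alpha A_{r_j}g_j,\qquad u\in I_j.
\]
Likewise $|Z\Lc^h\ee^{-T\Lc}f|\lesssim A_{r_1}g_1$ for $h<M$. So, when $Z$ is applied to~\eqref{eq:taylor}, the integral converges absolutely in $L^p(\beta)$. Hence $Zf\in L^p(\beta)$, and
\[
\|Zf\|_{L^p(\beta)}\lesssim\sum_{j\geq1}r_j^\alpha\|g_j\|_{L^p(\beta)}\lesssim\Nc
\]
by Proposition~\ref{prop:av} and~\eqref{eq:g}. This completes the proof. \qed

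\end{document}
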